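\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\s{\sigma}
\newcommand\z{\zeta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\BZ{\mathbf Z}
\newcommand\BQ{\mathbf Q}
\newcommand\BF{\mathbf F}
\newcommand\Bk{\mathbf k}
\newcommand\Bn{\mathbf n}
\newcommand\Bd{\mathbf d}
\newcommand\Bi{\mathbf i}
\newcommand\bB{\mathbf B}
\newcommand\CO{\mathcal O}
\newcommand\CA{\mathcal A}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CK{\mathcal K}
\newcommand\SP{\mathscr P}
\newcommand\iv{^{-1}}
\newcommand\ul{\underline}
\newcommand\ch{\operatorname{ch}}
\newcommand\qdim{\operatorname{qdim}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\tp{\operatorname{top}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
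\def\remark#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}

\title{The coefficient ring of folded KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\s$ be an admissible automorphism of a Cartan datum $X$. McNamara's
folding of KLR algebras categorifies a half of the folded quantum group over
$\CO[q,q\iv]$, where $\CO$ is a ring of cyclotomic integers depending on the
ground field and the parameters. Ma, Shoji and Zhou asserted that $\CO=\BZ$.
For every $(X,\s)$, we define an integer $\Bd$ from the quotient of the Dynkin
graph, and prove that $\BZ[\z_{\Bd}]$ is the smallest ring containing $\CO$ for
all fields and parameters. Hence their assertion holds for $(X,\s)$ exactly
when $\Bd\le2$. It is true in finite type, and in affine type it fails precisely
for the rotations of $A^{(1)}_l$ of order at least three.
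\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $X$ be a Cartan datum with an admissible automorphism $\s$ of order $\Bn$,
and let $\ul{\mathbf U}_q^-$ be the negative half of the quantum group of the
folded datum $\ul X$. For symmetric $X$, Lusztig [L] obtained
$\ul{\mathbf U}_q^-$ from perverse sheaves equipped with an action of $\s$.
McNamara [M] carried out the corresponding construction, for arbitrary $X$,
with the KLR algebras of Khovanov-Lauda [KL] and Rouquier [R]. It produces an
algebra $K(\SP)$ over $\BZ[\z_{\Bn}][q,q\iv]$ with a distinguished basis, where
$\z_{\Bn}$ is a primitive $\Bn$-th root of unity. The coefficients of the
structure constants generate a subring $\CO=\CO(\Bk,Q)$ of $\BZ[\z_{\Bn}]$,
which depends on the ground field $\Bk$ and on the parameters $Q$ of the KLR
algebras. His categorification of $\ul{\mathbf U}_q^-$ is defined over
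$\CO[q,q\iv]$.

In [M, Lemma 11.3] it is stated that $\CO\subset\BZ[\z_{\Bn}+\z_{\Bn}\iv]$, and
[M, Question 11.2] asks whether $\CO=\BZ$. The main theorem of Ma, Shoji and
Zhou [MSZ, Thm.~3.16] asserts this equality for all $X,\s,\Bk,Q$. Both
statements need correction. For every $\Bn\ge3$ and every $\Bk$, Proposition 2.8
gives a short example with $\CO=\BZ[\z_{\Bn}]$. (Duality inverts $q$ and
$\z_{\Bn}$ simultaneously, so it does not force $\CO$ to be real.)

Our purpose is to find the correct statement for each pair $(X,\s)$. In 1.1 we
define a divisor $\Bd$ of $\Bn$ in terms of the circuits of the Dynkin graph
modulo $\s$. Theorem 1.5 says that
\begin{equation*}
\text{\it the rings $\CO(\Bk,Q)$, for all $\Bk$ and $Q$, generate exactly
$\BZ[\z_{\Bd}]$.}
\end{equation*}
No assumption is made on the type of $X$ or on the orbits of $\s$. In
particular, this classifies the pairs for which McNamara's question always has
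a positive answer (Corollary 1.6).

The upper bound comes from diagram automorphisms normalizing $\s$. Most of the
work is in the lower bound, because $X$ is prescribed and may have very few
parameters. The main step is Theorem 4.2, which realizes a family of Gorenstein
algebras as weight spaces of simple modules. We then choose a member of this
family on which the graded trace of $\s$ exhibits the required root of unity.

That simple characters depend on the parameters was studied by Kashiwara [K].
The idea of realizing a prescribed multiplication operator as an intersection
form is due to Williamson [W], in the setting of Soergel bimodules. Our
realization uses cyclotomic quotients [KK], and maximal divided powers in the
manner of Chuang-Rouquier [CR]. The final computations are of Hilbert-Kunz
type, as in [HM].

The lower bound is attained over any one algebraically closed field of
sufficiently large characteristic, with one choice of $Q$ for each prime power
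dividing $\Bd$. In characteristic zero we prove sharpness only for the data of
Proposition 2.8, and we leave the classification over such fields open. For
rational parameters in characteristic zero one always has $\CO=\BZ$
(Remark 2.5).

\section{Diagram automorphisms and KLR algebras}

\para{1.1.}
Let $X=(I,(\ ,\ ))$ be a Cartan datum with $I$ finite. Put
$d_i=(\alpha_i,\alpha_i)/2$ and $a_{ii'}=(\alpha_i,\alpha_{i'})/d_i$. Let
$\Gamma$ be the graph on $I$ having one edge $\{i,i'\}$ whenever $a_{ii'}<0$.
Let $\s$ be an automorphism of $X$ of order $\Bn$ which is admissible, i.e., no
edge joins two vertices of one orbit. The set $J$ of orbits, with
$\alpha_j=\sum_{i\in j}\alpha_i$, gives the folded datum $\ul X$.

The graph $\Gamma/\s$ has vertex set $J$, and its edges are the $\s$-orbits of
edges of $\Gamma$. It may have parallel edges. A circuit in it is a closed path
without repeated vertices or edges; length two is allowed. Choose a base point
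$i_j$ in each orbit $j$, and write $[\s^xi_j]=x\in\BZ/|j|$. An edge $\epsilon$
of $\Gamma/\s$, oriented from $j$ to $j'$, consists of all
$(i,i')\in j\times j'$ such that
\begin{equation*}
[i']-[i]\equiv v_\epsilon \pmod{\gcd(|j|,|j'|)},
\end{equation*}
for some integer $v_\epsilon$. We take $-v_\epsilon$ for the opposite
orientation. (For free actions these are the voltages of [GT].)

For a circuit $C$, let $n_C$ be the g.c.d.\ of the sizes of the orbits on $C$.
The element $v_C=\sum_{\epsilon\in C}v_\epsilon$ of $\BZ/n_C$ does not depend
on the choices. Let $\Bd_C$ be its order, and define
\begin{equation*}
\Bd=\Bd(X,\s)=\lcm\{\Bd_C\mid C \text{ is a circuit of }\Gamma/\s\}.
\end{equation*}
Thus $\Bd=1$ if $\Gamma/\s$ is a forest. If $\Gamma$ is connected and
$\langle\s\rangle$ acts freely on $I$, then $\Bd=\Bn$.

\begin{lem}
Let $a$ be prime to $\Bn$, with $a\equiv1\pmod{\Bd}$. Then there is an
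automorphism $\gamma$ of $\Gamma$, preserving each $\s$-orbit of vertices and
of edges, such that $\gamma\s\gamma\iv=\s^a$.
\end{lem}

\begin{proof}
We look for $\gamma$ of the form $[\gamma i]=a[i]+t_j$ on the orbit $j$. It
suffices to solve
\begin{equation*}
t_j-t_{j'}\equiv(a-1)v_\epsilon\pmod{\gcd(|j|,|j'|)}
\end{equation*}
for all edges $\epsilon$, and this can be done one prime $\ell$ at a time.
Weight each edge by the $\ell$-adic valuation of its modulus. Choose a spanning
forest of maximal weight, and solve the equations exactly on it. Any other edge
has minimal weight in the circuit $C$ which it forms with the forest, so its
weight is the valuation of $n_C$. Its congruence follows from
$(a-1)v_C=0$.
\end{proof}

\para{1.3.}
Let $\Bk$ be an algebraically closed field in which $\Bn\ne0$. A family of
parameters $Q$ consists of $Q_{ii'}(u,v)\in\Bk[u,v]$ with $Q_{ii}=0$,
$Q_{ii'}(u,v)=Q_{i'i}(v,u)$ and $Q_{\s i,\s i'}=Q_{ii'}$. For $i\ne i'$ we
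require that $Q_{ii'}(u,0)\neq0$, and that $Q_{ii'}$ be homogeneous of degree
$-2(\alpha_i,\alpha_{i'})$ when $\deg u=2d_i$, $\deg v=2d_{i'}$.

The KLR algebra $R(\beta)$ is generated by orthogonal idempotents $e(\Bi)$ with
sum 1, indexed by the sequences $\Bi$ of weight $\beta$, by dots $x_k$, and by
crossings $\tau_k$. The dots and idempotents commute, distant crossings
commute, $\tau_ke(\Bi)=e(s_k\Bi)\tau_k$, and after multiplication by $e(\Bi)$
on the right,
\begin{gather*}
\tau_k^2=Q_{i_ki_{k+1}}(x_k,x_{k+1}),\qquad
\tau_kx_l-x_{s_k(l)}\tau_k=\delta_{i_ki_{k+1}}(\delta_{l,k+1}-\delta_{lk}),\\
\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k=\delta_{i_ki_{k+2}}
\frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}.
\end{gather*}
Here $\deg x_ke(\Bi)=2d_{i_k}$ and
$\deg\tau_ke(\Bi)=-(\alpha_{i_k},\alpha_{i_{k+1}})$. The automorphism $\s$ acts
by relabelling the idempotents. By rescaling the crossings, we may multiply
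$Q_{ii'}$ by a non-zero constant depending only on the orbit of $\{i,i'\}$.
Hence we assume that $Q_{ii'}=1$ if $a_{ii'}=0$.

All modules are graded. The convolution product $M\circ M'$ is the direct sum of
the spaces $\tau_w(M\otimes M')$, where $w$ runs over the shuffles. We write
$E_iM=e(*,i)M$, and $E_i^{(a)}$ for the divided powers. Let $L_i^{(a)}$ be the
self-dual simple $R(a\alpha_i)$-module. For $j\in J$, let $L_j^{(a)}$ be the
convolution product of the $L_i^{(a)}$, $i\in j$.

\para{1.4.}
An equivariant module is a module with a compatible action of
$\langle\s\rangle$. We identify the $\Bn$-th roots of unity in $\Bk$ with
complex ones through a fixed homomorphism $\BZ[\z_{\Bn}]\to\Bk$. Traces of $\s$
always mean sums of the lifted eigenvalues. For a graded
$\langle\s\rangle$-module $V$, put $\ch_\s V=\sum_s\Tr(\s,V_s)q^s$.

The algebra $K(\SP)$ is the Grothendieck group of finitely generated
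equivariant projective modules, in which twisting the action by $\z_{\Bn}$ is
multiplication by $\z_{\Bn}$, and modules induced from proper subgroups of
$\langle\s\rangle$ are zero. We use the following facts from [M], recalled in
[MSZ, 3.4--3.8]. A $\s$-stable self-dual simple module $L$ has a self-dual
equivariant structure, unique up to sign. The classes $[P_L]$ of the projective
covers, with one sign chosen for each $L$, form a basis $\ul\bB$ of $K(\SP)$.
It is dual to the simple modules under the pairing given by the graded trace on
Hom spaces.

Let $\CO=\CO(\Bk,Q)$ be the smallest subring of $\BZ[\z_{\Bn}]$ such that the
structure constants of $\ul\bB$ belong to $\CO[q,q\iv]$. It is independent of
the signs. This is the ring $A$ of [M], and the equality
$\widetilde{\mathbf A}=\mathbf A$ of [MSZ] means that $\CO=\BZ$. Our main result
is as follows.

\begin{thm}
Let $\s$ be an admissible automorphism of an arbitrary Cartan datum $X$.
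\begin{enumerate}
\item[(i)] For every $\Bk$ and $Q$, we have $\CO(\Bk,Q)\subset\BZ[\z_{\Bd}]$.
\item[(ii)] There is $p_0=p_0(X,\s)>0$ with the following property. If $\Bk$ has
characteristic $p\ge p_0$, and $\ell^e$ is a prime power dividing $\Bd$, then
$\z_{\ell^e}\in\CO(\Bk,Q)$ for some $Q$.
\end{enumerate}
Hence $\BZ[\z_{\Bd}]$ is the smallest ring containing all the $\CO(\Bk,Q)$.
\end{thm}

\begin{cor}
The equality $\CO=\BZ$ holds for all $\Bk$ and $Q$ if and only if $\Bd\le2$.
Otherwise $\CO$ is not real for some $\Bk$ and $Q$. The equality always holds in
finite type. In indecomposable affine type it always holds, except when $X$ is
of type $A_l^{(1)}$ and $\s$ is a rotation of order at least three.
\end{cor}

\begin{proof}
If $\Bd>2$, it is divisible by a prime power larger than 2, which gives the
first two assertions. A circuit of $\Gamma/\s$ lifts to an infinite path in
$\Gamma$ without backtracking. So $\Bd=1$ if $\Gamma$ is a forest. If $\Gamma$
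is a cycle, then $\s$ has order at most 2 or is a rotation, and $\Bd=\Bn$ for a
rotation.
\end{proof}

We prove part (i) in Section 2, and part (ii) in Sections 3--5.

\section{Twisted characters}

\para{2.1.}
A word is an expression $\nu=j_1^{(a_1)}\cdots j_r^{(a_r)}$ with $j_l\in J$.
Order each orbit, and replace each block $j^{(a)}$ by the runs $i^a$, $i\in j$.
This gives a sequence $\Bi$. Each run carries a nilHecke algebra, which is a
matrix algebra over the symmetric polynomials in its dots. For a module $M$,
let $M_\nu\subset e(\Bi)M$ be the image of the product of the standard primitive
idempotents of these algebras. We grade it so that $\qdim e(\Bi)M$ is
$\qdim M_\nu$ times the product of the quantum factorials $[a]_i^!$ of the runs.
If $M$ is self-dual, $\qdim M_\nu$ is invariant under $q\mapsto q\iv$. We use
the same notation when the runs in a block have different lengths.

Since $Q_{ii'}=1$ for distinct $i,i'$ in one orbit, crossings identify the
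spaces $M_\nu$ for the various orderings in a transitive way. Let $\CG\ni\s$ be
the group of automorphisms of $X$ preserving $Q$ and each $\s$-orbit. Then an
action of a subgroup of $\CG$ on $M$, compatible with the module structure,
induces an action on $M_\nu$.

\para{2.2.}
Recall from [KL, 3.2] that if $L$ is simple and $a$ is maximal with
$E_i^aL\ne0$, then $E_i^{(a)}L$ is simple, and $L$ is the simple head of
$E_i^{(a)}L\circ L_i^{(a)}$. The corresponding exponent for a vertex orthogonal
to $i$ is the same for $L$ and $E_i^{(a)}L$. So if $L$ is $\s$-stable, we can
remove a maximal block $j^{(a)}$, and obtain a $\s$-stable simple module.

Fix a sequence in which every orbit occurs infinitely often. Removing maximal
blocks in this order attaches a word $\nu(L)$ to each $\s$-stable self-dual
simple $L$. This word determines $L$, and $L_{\nu(L)}$ is a line in degree 0.
Moreover $L'_{\nu(L)}=0$ if the exponents of $\nu(L')$, read from the right, are
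lexicographically smaller than those of $\nu(L)$.

The twist of $L$ by $\gamma\in\CG$ is obtained by taking the same successive
heads, so it is isomorphic to $L$. By Schur's lemma, $\CG$ has a unique
compatible action on $L$ which is trivial on $L_{\nu(L)}$. We always use this
action. It is self-dual. Indeed, for the sequence $\Bi$ of $\nu(L)$, the space
$e(\Bi)L$ is a tensor product of modules $L_i^{(a)}$, and $\CG$ acts by
permuting the factors, fixing both the lowest and the highest degree lines.

\begin{lem}
The ring $\CO$ is generated by the coefficients of the Laurent polynomials
$\ch_\s L_\nu$, for all words $\nu$ and all $\s$-stable self-dual simple $L$.
\end{lem}

\begin{proof}
Let $\CO'$ be the ring generated by these coefficients. Let $P_\nu$ be the
equivariant projective module representing $M\mapsto M_\nu$. Then
$[P_\nu][P_{\nu'}]=[P_{\nu\nu'}]$, and $[P_\nu]\in\pm\ul\bB$ if $\nu$ is a
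single block. Also
\begin{equation*}
[P_\nu]=\sum_L\ch_\s(L_\nu)[P_L].
\end{equation*}
Hence $\CO'\subset\CO$. By 2.2, the matrix $(\ch_\s L'_{\nu(L)})$ is
unitriangular. So the $\CO'[q,q\iv]$-span of $\ul\bB$ equals that of the
$[P_\nu]$, which is closed under multiplication. Hence $\CO\subset\CO'$.
\end{proof}

\para{2.4.}
We prove Theorem 1.5 (i). Let $a$ and $\gamma$ be as in Lemma 1.2. Then
$\gamma\in\CG$, so $\s$ and $\s^a$ are conjugate on each graded piece of each
$L_\nu$. Thus $\ch_\s L_\nu$ is fixed by $\z_{\Bn}\mapsto\z_{\Bn}^a$. These
substitutions form the Galois group of $\BQ(\z_{\Bn})$ over $\BQ(\z_{\Bd})$, and
Lemma 2.3 gives the assertion.

\remark{2.5.}
Twisting by an automorphism of $\Bk$ which fixes the coefficients of $Q$ also
preserves $L$ and its normalized action. Hence it permutes the eigenvalues of
$\s$ on each graded piece of $L_\nu$. So $\CO=\BZ$ if $\Bk$ has characteristic
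zero and $Q$ has rational coefficients. After the rescaling in 1.3, this covers
the setting of [MSZ, Section 5].

\para{2.6.}
Let $L$ be $\s$-stable, self-dual and simple. For $j\ne j'$, consider
\begin{equation*}
\nu=\nu'j^{(1)}j'^{(a)}\nu'',\qquad \nu^+=\nu'j'^{(a)}j^{(1)}\nu''.
\end{equation*}
Crossing the two blocks defines $\tau:L_\nu\to L_{\nu^+}$. It commutes with
$\s$, since the braid relations involved have no correction terms. Let $\Theta$
be the product of the $Q_{ii'}(x,x')$ over all pairs consisting of a strand in
the first block and a strand in the second, where $i,i'$ are their labels and
$x,x'$ their dots.

\begin{lem}
Assume that $\tau$ is surjective. Assume also that $L_\nu$ is free of rank one
over a graded algebra $S$ of polynomials in the dots, which is stable under $\s$
and contains $\Theta$. Then $\ch_\s(S/\operatorname{Ann}\Theta)\in\CO[q]$.
\end{lem}

\begin{proof}
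Let $\tau'$ be the reverse crossing, so that $\tau'\tau=\Theta$. Both crossings
commute with the nilHecke algebras of the runs. On the spaces $e(\Bi)L$, they
are transposes of each other under the self-duality of $L$. Hence $\tau'$ is
injective, and $L_{\nu^+}\simeq L_\nu/\ker\Theta$. It follows that
$\ch_\s L_{\nu^+}=\varepsilon q^c\ch_\s(S/\operatorname{Ann}\Theta)$, where
$\varepsilon$ is the eigenvalue of $\s$ on a homogeneous generator of $L_\nu$.
Unless both sides vanish, the lowest coefficient is the root of unity
$\varepsilon$. So $\varepsilon^{\pm1}\in\CO$, and we conclude by Lemma 2.3.
\end{proof}

The following example is not needed later. It shows the mechanism in its
simplest form, over an arbitrary field.

\begin{prop}
Let $n\ge2$ be invertible in $\Bk$. There are a symmetric Cartan datum, an
admissible $\s$ of order $n$, and parameters $Q$ such that
$\CO(\Bk,Q)=\BZ[\z_n]$.
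\end{prop}

\begin{proof}
Choose $\kappa\in\{1,2\}$ so that $P=2n\kappa+1$ is invertible in $\Bk$. Let
$\xi,\z\in\Bk$ have orders $P,n$, and put
\begin{equation*}
F(u,v)=(u^P-v^P)\Big/\prod_{l=0}^\kappa(u-\xi^lv).
\end{equation*}
Let $\Gamma$ be the cycle on $I=\BZ/2n$, with $d_i=1$,
$a_{i,i+1}=-\deg F$ and $\s(i)=i+2$. Take $Q_{i,i+1}=F(u,v)$ for even $i$, and
$Q_{i,i+1}=F(u,\z v)$ for odd $i$.

Let $j,j'$ be the two orbits, $L$ the head of $L_j^{(P)}\circ L_{j'}^{(P)}$, and
$\nu=j^{(P-1)}j^{(1)}j'^{(1)}j'^{(P-1)}$. Only one shuffle contributes to
$\nu^+$, so $\tau$ is surjective. The space $L_\nu$ is free of rank one over
$S=\Bk[X_i]_{i\in I}/(X_i^P)$, where $X_i$ is $\z^{\lfloor i/2\rfloor}$ times
the dot on the strand $i$ of the two middle blocks. Up to a scalar,
$\Theta=\prod_iF(X_i,X_{i+1})$. We compare it with
\begin{equation*}
\Delta=\prod_{i\ne0}\frac{X_i^P-X_0^P}{X_i-X_0}.
\end{equation*}
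Both are homogeneous of polynomial degree $(2n-1)(P-1)$. Consider the points
whose coordinates are $P$-th roots of unity. There $\Theta\ne0$ means that
$X_i/X_{i+1}=\xi^{l_i}$ with $0\le l_i\le\kappa$ for all $i$. As
$\sum l_i<P$, this means that all $X_i$ are equal. The same is true for
$\Delta$. Hence $\Theta-c\Delta$ lies in the ideal $(X_i^P-1)$ for some
$c\ne0$. Taking top degree terms gives $\Theta=c\Delta$ in $S$.

Now $\Delta$ is killed by every $X_i-X_0$, and $X_0^{P-1}\Delta\ne0$. So
$S/\operatorname{Ann}\Theta=\Bk[X_0]/(X_0^P)$, and in this quotient
$\s X_0=\z\iv X_2=\z\iv X_0$. By Lemma 2.7,
$\sum_{s<P}\z^{-s}q^{2s}\in\CO[q]$.
\end{proof}

\section{Cyclic pairs}

\para{3.1.}
We call $(X,\s)$ cyclic if $\Gamma$ is connected, the orbits can be labelled
$I_h$ ($h\in\BZ/N$, $N\ge2$) so that $I_h$ and $I_{h'}$ are joined exactly when
$h'=h\pm1$, and $n=\gcd_h|I_h|\ge2$. Parallel edges in $\Gamma/\s$ are allowed.
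Put
\begin{equation*}
A_{hh'}=\sum_{i'\in I_{h'}}|a_{ii'}|\qquad(i\in I_h,\ h\ne h').
\end{equation*}
If $N=2$, then $\Gamma/\s$ has at least two edges, since $\Gamma$ is connected
and $n\geq2$. So $A_{01},A_{10}\ge2$ in that case.

\begin{prop}
Let $(X,\s)$ be cyclic. If $\Bk$ has sufficiently large positive characteristic,
then $\z_n\in\CO(\Bk,Q)$ for some $Q$.
\end{prop}

\para{3.3.}
We deduce Theorem 1.5 (ii) from the proposition. Assume that $\ell^e>1$, and
take a shortest circuit $C$ with $\ell^e\mid\Bd_C$. An edge joining two
non-consecutive vertices of $C$ would divide it into shorter circuits
$C_1,C_2$, with $n_C\mid n_{C_1},n_{C_2}$ and
$v_C\equiv v_{C_1}+v_{C_2}\pmod{n_C}$. Then $\Bd_C$ would divide
$\lcm(\Bd_{C_1},\Bd_{C_2})$, so there is no such edge.

Let $I'$ be the union of the orbits on $C$. Its connected components are
$I'',\s I'',\dots,\s^{c-1}I''$ for some $c$. Here $c$ divides $n_C$. It also
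divides $v_C$, because a lift of $C$ stays in one component. Thus
$(I'',\s^c)$ is cyclic, with $n=n_C/c$ divisible by $\Bd_C$.

Any parameters for $(I'',\s^c)$ extend to parameters for $(X,\s)$. Let $L$ be a
$\s^c$-stable self-dual simple module for $I''$. The components being mutually
orthogonal, the convolution product $\widetilde L$ of the $c$ twists of $L$ is
simple, self-dual and $\s$-stable. We have
$\widetilde L_\nu=L_\nu^{\otimes c}$, with $\s$ permuting the factors
cyclically. Hence
$(\ch_\s\widetilde L_\nu)(q)=(\ch_{\s^c}L_\nu)(q^c)$. By Lemma 2.3, the ring
$\CO$ of $(I'',\s^c)$ is contained in that of $(X,\s)$, as required.

\para{3.4.}
From now on $(X,\s)$ is cyclic. Let $j_1,j_2,\dots$ be the sequence of period
$H=2N-2$ which repeats
\begin{equation*}
0,\ 1,\ \dots,\ N-2,\ N-1,\ N-2,\ \dots,\ 1.
\end{equation*}
For $N=2$ this is $0,1,0,1,\dots$. The letters $0$ and $N-1$ occur once in each
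period. We denote them by $j,j'$, in either order.

Put $s_h=\prod_{i\in I_h}s_i$ in the Weyl group, and
$w_l=s_{j_l}\cdots s_{j_1}$. Let $\omega=\sum_{i\in I_0}\omega_i$, where the
$\omega_i$ are fundamental weights, and put
$\mu_l=\langle\alpha_i^\vee,w_{l-1}\omega\rangle$ for $i\in I_{j_l}$. For
$l\le0$, put $w_l=1$ and $\mu_l=0$.

\begin{lem}
Let $\la$ be dominant. Then $\langle\alpha_i^\vee,w_l\la\rangle\ge0$ for
$i\in I_{j_{l+1}}$. If $j_l=j$, this also holds for $i\in I_{j'}$.
\end{lem}

\begin{proof}
The sign of the root $w_l\iv\alpha_i$ is constant on an orbit. So it is enough
to show that $(j_1,\dots,j_{l+1})$, and $(j_1,\dots,j_l,j')$ when $j_l=j$, are
reduced in the Weyl group of $\ul X$. For $N=2$ that group is infinite dihedral,
and this is clear.

Let $N\ge3$. In the affine Weyl group of type $A^{(1)}_{N-1}$, one period is a
translation by a root, whose $k$-th power has length $kH$. So our sequence is
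reduced there. The $H-1$ letters following $j$ form the reflection in the
highest root of a subsystem of type $A_{N-1}$, which also has a reduced
expression starting with $j'$. Hence both words are reduced in the affine
group. Finally, a reduced word stays reduced when entries of the Coxeter matrix
are increased. This follows from Tits' solution of the word problem, since a
braid move of increased length never applies to a word which is reduced for the
original matrix.
\end{proof}

\para{3.6.}
Let $c=(c_{hh'})_{h\ne h'}$ be elements of a commutative ring, which vanish
unless $h'=h\pm1$. Let $s_{h'}$ act on vectors $\pi=(\pi_h)$ by
$\pi_{h'}\mapsto-\pi_{h'}$ and $\pi_h\mapsto\pi_h+c_{hh'}\pi_{h'}$. Let
$\mu_K(c)$ be the coordinate $j_K$ of
$s_{j_{K-1}}\cdots s_{j_1}(1,0,\dots,0)$. Thus $\mu_K=\mu_K(A)$. Put
\begin{align*}
\phi&=c_{01}c_{12}\cdots c_{N-2,N-1}+c_{0,N-1},\\
\phi^*&=c_{N-1,N-2}\cdots c_{21}c_{10}+c_{N-1,0}
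\end{align*}
if $N\ge3$, and $\phi=c_{01}$, $\phi^*=c_{10}$ if $N=2$. Put
$g=g(c)=\phi\phi^*$, and define $U_0=0$, $U_1=1$,
$U_{k+1}=(g-2)U_k-U_{k-1}$. Then
\begin{equation*}
\tag{3.6.1}
\mu_{kH+1}(c)=U_{k+1}+U_k,\qquad \mu_{(k-1)H+N}(c)=\phi^*U_k.
\end{equation*}
To see this, let $\pi'$ be the last coordinate of $s_{N-2}\cdots s_1\pi$. The
operator $s_0$ negates $\pi_0$ and adds $\phi^*\pi_0$ to $\pi'$. The reflection
$s_1\cdots s_{N-1}\cdots s_1$ negates $\pi'$ and adds $\phi\pi'$ to $\pi_0$. Now
(3.6.1) follows by induction on $k$.

For $c=A$ we have $\phi,\phi^*\ge2$. Hence $g(A)\ge4$, and $\mu_K\to\infty$ as
$K\to\infty$ with $j_K\in\{0,N-1\}$.

\section{Gorenstein algebras as weight spaces}

\para{4.1.}
For $i\ne i'$, put $\bar Q_{ii'}(u,v)=Q_{ii'}(u,v)/Q_{ii'}(u,0)$. Given a power
series $G$ in $u\iv$ with constant term 1, write formally $G=\prod_x(1-x/u)$,
and put $\bar Q_{ii'}[G]=\prod_x\bar Q_{ii'}(u,x)$. By the theory of symmetric
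functions this is well defined, and multiplicative in $G$. For a family
$G=(G_i)_{i\in I}$ of such series, define
\begin{equation*}
(s_hG)_i=G_i\iv\quad(i\in I_h),\qquad
(s_hG)_i=G_i\prod_{i'\in I_h}\bar Q_{ii'}[G_{i'}]\quad(i\notin I_h).
\end{equation*}

Fix $m\ge2$ and $r\in\BZ$. Let $B=\Bk[y_i]_{i\in I_0}/(y_i^m)$, and let
$\tp:B\to\Bk$ be the coefficient of $\prod y_i^{m-1}$. Put $G^0_i=1-y_i/u$ for
$i\in I_0$, and $G_i^0=1$ otherwise. Put $G^l=s_{j_l}G^{l-1}$ for $l>0$, and
$G^l=G^0$ for $l<0$. Take $K$ with $j_K=j$, and write
\begin{equation*}
C_i(u)=G_i^{K-1}=\sum_sC_{i,s}u^{-s}\qquad(i\in I_j,\ C_{i,s}\in B).
\end{equation*}
Define a linear form on $B[z]=B[z_i]_{i\in I_j}$ by
\begin{equation*}
\tag{4.1.1}
\int F\prod_iz_i^{s_i}=\tp\Bigl(F\prod_iC_{i,s_i+r}\Bigr)\qquad(F\in B).
\end{equation*}
Let $\CA$ be the quotient of $B[z]$ by the radical of the bilinear form
$\int FF'$. It is graded by $\deg y_i=\deg z_i=2d_i$, and $\s$ acts on it by
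permuting the variables.

\begin{thm}
Let $Q,m,r$ be given. If $K$ is sufficiently large, $j_K=j$, and $A_{jj'}$
divides $(m-1)\mu_K+r-1$, then $\ch_\s\CA\in\CO[q]$.
\end{thm}

The proof occupies the rest of this section.

\para{4.3.}
For a dominant weight $\La$, put $\La_i=\langle\alpha_i^\vee,\La\rangle$. Let
$R^\La(\beta)$ be the finite dimensional quotient of $R(\beta)$ by the relations
$x_1^{\La_{i_1}}e(\Bi)=0$. By [KK, Section 4 and Thm.~6.2], the functors $E_i$
and their left adjoints $F_i$ on $R^\La$-modules are exact and preserve
projectives. They make the Grothendieck group of projectives into the integral
form of the simple module $V(\La)$, with $F_i$ acting as $f_i$, and $E_i$ as
$e_i$ up to a shift.

Let $v_{w\La}$ be the extremal vector obtained from $v_\La$ by maximal divided
powers. It spans its weight space, and by adjunction the corresponding
projective module has only scalar endomorphisms. So $R^\La(\La-w\La)$ is a matrix
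algebra. Its self-dual simple module $M$ is projective, and satisfies
\begin{equation*}
\tag{4.3.1}
f_\nu v_\La=(\qdim M_\nu)\,v_{w\La}
\end{equation*}
for $\nu$ of weight $\La-w\La$. Here $f_\nu$ applies the divided powers listed in
$\nu$, starting from the left.

Define a series with coefficients in the center of $R(\beta)$ by
\begin{equation*}
\Omega_i(u)e(\Bi)=\prod_{i_k\ne i}\bar Q_{ii_k}(u,x_k)
\prod_{i_k=i}(1-x_k/u)^{-2}e(\Bi).
\end{equation*}
The next lemma is a form of the known bubble relations (cf.\ [R], [KK]). We
include a proof of the form that we need.

\begin{lem}
Let $V$ be a non-zero finite dimensional $R^\La(\beta)$-module with $E_iV=0$,
and put $b=\langle\alpha_i^\vee,\La-\beta\rangle$. On
$1\otimes V\subset F_i^bV$, the product $\prod(1-x/u)$ over the $b$ new dots
acts as $\Omega_i(u)|_V$.
\end{lem}

\begin{proof}
Let $l=|\beta|$ and $\widetilde V=V\circ\Bk[\xi]$, where
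$\Bk[\xi]=R(\alpha_i)$. The shuffle basis shows that
$\widetilde V[\xi\iv]=V_1\oplus\dots\oplus V_{l+1}$, where $x_k-\xi$ and all the
dots other than $x_k$ are nilpotent on $V_k$. Moreover
$V_{l+1}=V[\xi^{\pm1}]$. The crossing $\tau_k$ preserves each summand other than
$V_k,V_{k+1}$. On $V_k\oplus V_{k+1}$, put
\begin{equation*}
\eta_ke(\Bi)=\bigl(\tau_k+\delta_{i_ki_{k+1}}(x_k-x_{k+1})\iv\bigr)e(\Bi).
\end{equation*}
This operator permutes the dots and idempotents by $s_k$. Its square is
$Q_{i_ki_{k+1}}(x_k,x_{k+1})$ if $i_k\ne i_{k+1}$, and $-(x_k-x_{k+1})^{-2}$
otherwise. So it is invertible, and exchanges $V_k$ and $V_{k+1}$. It follows
that $x_1^{\La_i}e(i,*)$ kills $V_k$ for $k>1$, and that $e(*,i)$ kills $V_k$ for
$k\le l$. Therefore, for $v\in V$,
\begin{equation*}
\tau_l\cdots\tau_1x_1^{\La_i}\tau_1\cdots\tau_lv
=\eta_l\cdots\eta_1x_1^{\La_i}\eta_1\cdots\eta_lv
=c\,\xi^b\Omega_i(\xi)v,
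\end{equation*}
with $c\in\Bk^\times$. The left side lies in $E_i\widetilde V=V[\xi]$, and maps
to zero in $F_iV$. Thus $u^b\Omega_i(u)|_V$ is a monic polynomial of degree $b$
which vanishes at the first new dot. By the nilHecke relations, its successive
divided differences in the new dots vanish as endomorphisms of $F_i^bV$.
Newton's interpolation formula shows that it equals $\prod(u-x)$.
\end{proof}

\para{4.5.}
Take $\La=m\omega$, and let $M$ be the module of 4.3 for $w=w_K$. Put
\begin{equation*}
b_l=\begin{cases}\mu_l+(m-1)\mu_{l-H}&(1\le l\le K),\\
(m-1)\mu_{l-H}&(K<l\le K+H).\end{cases}
\end{equation*}
Let $\nu_l=j_1^{(b_1)}\cdots j_l^{(b_l)}$ and $v_l=f_{\nu_l}v_\La$. Note that
$b_1=1$. We write $\nu=\nu_{K+H}$ and $b=b_{K+H}=(m-1)\mu_K$.

Embed $V(\La)$ in $\bigotimes_{i\in I_0}V(\omega_i)^{\otimes m}$. For
$1\le l\le K$, the vector $v_l$ is a sum of $m^{|I_0|}$ tensor products of
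extremal vectors, with powers of $q$ as coefficients. In each term, one chosen
copy of each $V(\omega_i)$ has weight $w_l\omega_i$, and the other copies have
weight $w_{l-H}\omega_i$. This is clear for $l=1$. For $l\geq2$ it follows by
induction, since by Lemma 3.5 the $l$-th step is a maximal divided power on
every factor. In particular,
\begin{equation*}
\tag{4.5.1}
e_iv_{l-1}=0,\qquad\langle\alpha_i^\vee,\operatorname{wt}v_{l-1}\rangle=b_l
\qquad(2\le l\le K,\ i\in I_{j_l}).
\end{equation*}

Let $v'_l\in V((m-1)\omega)$ be the extremal vector of weight $(m-1)w_l\omega$.
There is $\Xi\in\BZ[q,q\iv]$ with $\Xi(1)=m^{|I_0|}$ such that, for every
monomial $f$ in the $f_i$ of the appropriate weight,
\begin{equation*}
\tag{4.5.2}
fv'_{K-H}=c\,v'_K\quad\Longrightarrow\quad fv_K=c\,\Xi\,v_{w_K\La}.
\end{equation*}
Indeed, in a contribution to $v_{w_K\La}$ the chosen factors receive no letter,
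and each other factor receives a prescribed weight. So the chosen factors only
contribute a power of $q$ independent of $f$.

\para{4.6.}
By (4.3.1) and (4.5.2), $\dim M_\nu=m^{|I_0|}=\dim B$. Let $B$ act through the
dots of the first block. The cyclotomic quotient for that block is a matrix
algebra over $B$, and restriction preserves projectives. Hence $M_\nu$ is free
of rank one over $B$.

Let $N_l$ be the projective $R^\La$-module representing $V\mapsto V_{\nu_l}$. It
is obtained from $N_{l-1}$ by divided powers of the $F_i$, and $B$ acts on it by
endomorphisms. We claim that $\Omega=(\Omega_i)$ acts on $N_l$ as $G^l/G^{l-H}$
for $1\le l\le K$. For $l=1$ this follows from the definitions. For $l\ge2$,
Lemma 4.4 applies by (4.5.1). It says that, on the run labelled $i$ in the
$l$-th block,
\begin{equation*}
\tag{4.6.1}
\prod(1-x/u)=G_i^{l-1}/G_i^{l-1-H}.
\end{equation*}
Hence passing from $N_{l-1}$ to $N_l$ replaces $\Omega$ by $s_{j_l}\Omega$. This
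proves the claim, as $s_hG^0=G^0$ for $h\ne0$.

Let $i\in I_j$. The letter $j$ occurs once in each period, so (4.6.1)
telescopes: the product $\prod(1-x/u)$ over all strands labelled $i$ in the first
$K$ blocks is $C_i(u)$. (For $j=0$, the first block contributes $G_i^0$.) The
product over all strands labelled $i$ is central, so it acts as 1 on the simple
module $M$. Hence the run $i^b$ in the last block satisfies
\begin{equation*}
\prod(u-x)=\Pi_i(u):=u^b/C_i(u)\in B[u]\qquad\text{on }M_\nu.
\end{equation*}
Let $\nu^\circ=\nu_{K+H-1}\,j^{(b-1)}j^{(1)}$. Splitting one strand from a run
amounts to adjoining a root of $\prod(u-x)$ to its symmetric polynomials. So
$M_{\nu^\circ}$ is free of rank one over
\begin{equation*}
S=B[z]/(\Pi_i(z_i))_{i\in I_j}.
\end{equation*}

\para{4.7.}
Put $a=(b+r-1)/A_{jj'}$, which is a positive integer for large $K$. By
Lemma 3.5, $E_iM=0$ for $i\in I_{j'}$. So the restriction of
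$\Delta=M\circ L_{j'}^{(a)}$ to the subalgebra from which it is induced is the
simple module $M\otimes L_{j'}^{(a)}$. Consequently $\Delta$ has a simple head
$L$ with the same restriction. It is self-dual and $\s$-stable, and
$L_{\nu^\circ j'^{(a)}}=M_{\nu^\circ}$. We apply 2.6 with
\begin{equation*}
\nu^+=\nu_{K+H-1}\,j^{(b-1)}j'^{(a)}j^{(1)}.
\end{equation*}
Symmetric polynomials of positive degree vanish on $L_i^{(a)}$. Hence, up to a
non-zero scalar, $\Theta=\prod_iz_i^{b+r-1}$.

The top coefficient is a non-degenerate trace form on $S$. By taking the residue
at infinity, the coefficient of $z_i^{b-1}$ in $z_i^s\bmod\Pi_i(z_i)$ is
$C_{i,s-b+1}$. So the top coefficient of $\Theta F$ is $\int F$, and
$S/\operatorname{Ann}\Theta=\CA$. By Lemma 2.7, it remains to show that $\tau$
maps onto $L_{\nu^+}$.

\para{4.8.}
Consider the shuffles contributing to $\Delta_{\nu^+}$. One of them puts all the
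strands of $L_{j'}^{(a)}$ into the block $j'^{(a)}$, and it gives the image of
$\tau$. Any other shuffle puts some of these strands into earlier blocks. Let
the $l$-th block be the first of those. In the corresponding sequence for $M$,
this block is shortened by a non-empty multiset $\Sigma$ of elements of
$I_{j'}$. Write $e^{(\Sigma)}$ for the corresponding product of divided powers.
Note that $l\ne K$.

Suppose that $l+1<K+H$, so that the next block is intact. If $l<K$, the
shortened block produces a multiple of $e^{(\Sigma)}v_l$. Take
$i\in I_{j_{l+1}}$ adjacent to an element of $\Sigma$. By (4.5.1), this vector is
killed by $e_i$, and its weight pairs with $\alpha_i^\vee$ to less than
$b_{l+1}$. So the next block kills it. If $l>K$, the same argument applies to
$v'_{l-H}$, by (4.5.2). In either case the shuffle contributes zero, by (4.3.1).
If $N\ge3$, then $j_{K+H-1}\ne j'$, and we have proved that $\tau$ is
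surjective.

Now let $N=2$ and $l=K+1$. Put $b'=b_{K+1}$. The word for $M$ ends with
\begin{equation*}
j'^{(b'-\Sigma)}j^{(b-1)}j'^{(\Sigma)}j^{(1)}.
\end{equation*}
Use the symmetric form on $V((m-1)\omega)$ for which $e_i$ and $f_i$ are adjoint
and extremal vectors have norm 1. The constant $c$ of (4.5.2) for this word is
the norm of $f_j^{(b-1)}e^{(\Sigma)}v'_{K-1}$. For $i\in I_j$, put
$n_i=\sum_{i'\in\Sigma}|a_{ii'}|$, counted with multiplicities. Two
$\mathfrak{sl}_2$ computations show that $c=0$ unless all $n_i\le1$. In that case
$\Sigma$ is a set, and
\begin{equation*}
c=\prod_{i'\in\Sigma}[b']_{i'}\prod_{i\in I_j,\ n_i=0}[b]_i.
\end{equation*}
After restoring the factorials, we find that $\qdim e(\Bi)M$ is its value for
$\Sigma=\emptyset$ divided by $\prod_{n_i=1}[b]_i$. So its lowest degree is
raised by $|\Sigma|d'A_{j'j}(b-1)$, where $d'=d_{i'}$ for $i'\in I_{j'}$.

Each displaced strand crosses the block $j^{(b-1)}$, and creates at most $b'+a$
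crossings of equal labels. So the degree of the shuffle is raised by at least
$|\Sigma|d'(A_{j'j}(b-1)-2b'-2a)$. The total increase is at least
$2|\Sigma|d'$ times
\begin{equation*}
A_{j'j}(b-1)-b'-a=\frac{(m-1)\mu_{K+2}-r+1}{A_{jj'}}-A_{j'j},
\end{equation*}
where we used $\mu_{l+1}=A_{j_{l+1}j_l}\mu_l-\mu_{l-1}$. This tends to infinity
with $K$.

On the other hand, $\qdim M_{\nu^\circ}$ is symmetric, and $\tau$ has degree
$(b+r-1)\sum_{i\in I_j}d_i$. By 4.6, the image of $\tau$ in $\Delta_{\nu^+}$
starts in degree $-\delta$, where
\begin{equation*}
\delta=(m-1)\sum_{i\in I_0}d_i-r\sum_{i\in I_j}d_i
\end{equation*}
is independent of $K$. For large $K$, the cokernel of $\tau$ lies in degrees
$>|\delta|$. Thus $L_{\nu^+}$ vanishes in degrees $<-|\delta|$. By
self-duality it vanishes in degrees $>|\delta|$, and so $\tau$ maps onto it.
This proves Theorem 4.2.

\section{The proof of Proposition 3.2}

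\para{5.1.}
Let $D=\lcm_id_i$ and $\z=\z_n$. We assume that $\Bk$ has characteristic
$p>\Bn D$, and extend the identification in 1.4 to the $\Bn D$-th roots of unity.
For each oriented edge $(i,i')$, choose $\theta_{ii'}$ such that
\begin{equation*}
\theta_{ii'}^D=\z^{[i]-[i']},\qquad\theta_{i'i}=\theta_{ii'}\iv,\qquad
\theta_{\s i,\s i'}=\theta_{ii'}.
\end{equation*}
Fix one orbit $\epsilon_0$ of edges from $I_0$ to $I_{N-1}$. For
$(i,i')\in\epsilon_0$, multiply $\theta_{ii'}$ by $t$ and $\theta_{i'i}$ by
$t\iv$, where $t\in\overline\BF_p^{\,\times}$ will be chosen later. With
$E=\lcm(d_i,d_{i'})$, take
\begin{equation*}
Q_{ii'}(u,v)=\bigl(u^{E/d_i}-\theta_{ii'}^Ev^{E/d_{i'}}\bigr)
^{-(\alpha_i,\alpha_{i'})/E}
\end{equation*}
for one orientation of each orbit of edges. For the other orientation, the same
formula then holds up to a scalar.

We lift the $\theta_{ii'}$ to roots of unity in the Witt ring of
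$\overline\BF_p$. The series of 4.1 lift as well, and we can take their
logarithms. If $E\mid s$, the $(s/d_i)$-th power sum of the roots of
$Q_{ii'}(\,\cdot\,,x)$ is $|a_{ii'}|\theta_{ii'}^sx^{s/d_{i'}}$. The other power
sums vanish. So each $s_h$ acts linearly on the power sums of a given degree
$2s$.

We decompose this action into eigenspaces of $\s$. A mode is a pair $(s,\chi)$
with $s\ge1$ and $\chi^{\Bn}=1$. Call $h$ active for this mode if
$\chi^{|I_h|}=1$ and $d_i\mid s$ for $i\in I_h$. Put
\begin{equation*}
c^{s,\chi}_{hh'}=\sum_{i'\in I_{h'}}|a_{ii'}|\theta_{ii'}^s\chi^{[i']-[i]}
\qquad(i\in I_h)
\end{equation*}
if $h\ne h'$ are both active, and $c^{s,\chi}_{hh'}=0$ otherwise. On functions of
the form $i\mapsto\pi_h\chi^{[i]}$, supported on the active orbits, the action is
that of 3.6 for $c=c^{s,\chi}$. Fourier inversion on $I_0$ now gives
\begin{equation*}
\tag{5.1.1}
\log C_i(u)=-\frac1{|I_0|}\sum_{s,\chi}\frac{d_i}{s}\,\mu_K(c^{s,\chi})\,
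u^{-s/d_i}\sum_{i'\in I_0}\chi^{[i]-[i']}y_{i'}^{s/d_{i'}},
\end{equation*}
where the sum is over the modes for which $0$ and $j$ are active.

We call $(D,\z)$ the principal mode. For $t=1$ it has $c=A$. Put
\begin{equation*}
Y_i=\z^{-[i]}y_i^{D/d_i},\qquad Z_i=\z^{-[i]}z_i^{D/d_i},\qquad T=\z q^{2D}.
\end{equation*}
Let $\s_0$ be the permutation $Y_i\mapsto Y_{\s i}$, $Z_i\mapsto Z_{\s i}$. On
polynomials of degree $s$ in these variables, $\s=\z^s\s_0$. So, for a quotient
$V$ of this polynomial ring, $\ch_\s V$ is the graded trace $\Psi_V(T)$ of
$\s_0$ with respect to polynomial degree.

\para{5.2.}{\bf The affine case.}
Assume that $g(A)=4$, so that $\phi=\phi^*=2$ for $c=A$. Then $\Gamma/\s$ is a
single circuit $C$, and each orbit of edges is a perfect matching with
$a_{ii'}=a_{i'i}=-1$. So all $d_i=D$, all $|I_h|=n$, and $A_{jj'}\le2$. Since
$\Gamma$ is connected, $v_C$ generates $\BZ/n$.

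Take $t=1$, $j=0$ and $K=nkH+1$. For the mode $(Ds,\z^s\chi)$ we have
$g=2+\la+\la\iv$, with $\la=\chi^{v_C}$. By (3.6.1),
$\mu_K(c)=\sum_{|l|\le nk}\la^l$, which is $2nk+1$ if $\chi=1$, and 1
otherwise. Hence (5.1.1) becomes
\begin{equation*}
\tag{5.2.1}
C_i(z_i)=(1-Y_i/Z_i)\prod_{i'\in I_0}(1-Y_{i'}/Z_i)^{2k}.
\end{equation*}

Put $F=\prod_{i,i'\in I_0}(Z_i-Y_{i'})$. We need two known results. The log
canonical threshold of a central hyperplane arrangement is the minimum, over its
proper flats, of the codimension divided by the number of hyperplanes containing
the flat [Mu, Cor.~0.3]. For $F$ this is
\begin{equation*}
\min_{1\le a,b\le n}\frac{a+b-1}{ab}=\frac{2n-1}{n^2}.
\end{equation*}
Next, for $P=p^e$, let $\kappa(P)$ be the largest $\kappa$ such that
$F^\kappa\ne0$ in $S_P=\Bk[Y_i,Z_i]/(Y_i^P,Z_i^P)$. Then
$\lim_e\kappa(p^e)/p^e$ exists, and tends to the log canonical threshold as
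$p\to\infty$ ([HY]; see [MTW, Section 3]).

For large $p$, we can therefore choose a power $P\equiv1\pmod n$ of $p$, and an
even $\kappa$, such that
\begin{equation*}
n^2\kappa\ge(2n-2)(P-1),\qquad F^{\kappa+1}\ne0\ \text{ in }S_P.
\end{equation*}
Take $m=P$, $r=n\kappa+2-P$, and a large $k$ with $2k\equiv\kappa\pmod P$.
Theorem 4.2 applies, since $m-1$ and $r-1$ are even. In (5.2.1) we may replace
$2k$ by $\kappa$. Then (4.1.1) shows that
\begin{equation*}
\CA=S_P/\operatorname{Ann}F_1,\qquad F_1=F^\kappa\prod_i(Z_i-Y_i)\ne0.
\end{equation*}
The top polynomial degree of $\CA$ is $2n(P-1)-n^2\kappa-n<2(P-1)$.

The element $F_1$ is a polynomial in the differences of the variables. The
linear form $Y=\sum Y_i$ is complementary to these differences, and is fixed by
$\s_0$. Since the ideal of $P$-th powers is unchanged by linear substitutions,
$\CA=\Bk[Y]/(Y^P)\otimes\CA'$ for some algebra $\CA'$. Thus
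\begin{equation*}
\Psi_{\CA}(T)=(1+T+\dots+T^{P-1})\Psi_{\CA'}(T),\qquad\deg\Psi_{\CA'}\le P-2.
\end{equation*}
The symmetric group on $I_0$ acts on $\CA'$, and $\s_0$ is an $n$-cycle in it.
Hence $\Psi_{\CA'}$ has integer coefficients. Put $c=\Psi_{\CA'}(1)$. The
coefficients of $T^{P-2}$ and $T^P$ in $\Psi_{\CA}$ are $c$ and $c-1$. So $\CO$
contains $c\z\iv$ and $(c-1)\z$. It also contains
$(c\z\iv)^{n-1}=c^{n-1}\z$, and therefore $\z\in\CO$.

\para{5.3.}{\bf The remaining cases.}
Assume from now on that $g(A)>4$, and take $j=N-1$, $j'=0$. We shall choose $t$
and $K$ so that only the principal mode survives in (5.1.1). We consider only
modes for which $0$ and $N-1$ are active.

First regard $t$ as an indeterminate over $\mathbf C$, with $\bar t=t\iv$. For
each mode we have $\phi=\phi_0+\phi_1t^s$ and $\phi^*=\gamma\bar\phi$, where
$\gamma=\sum_{I_0}d_i\big/\sum_{I_{N-1}}d_i$. Thus
\begin{equation*}
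g_{s,\chi}=\gamma\bigl(|\phi_0|^2+|\phi_1|^2+\bar\phi_0\phi_1t^s
+\phi_0\bar\phi_1t^{-s}\bigr).
\end{equation*}
Here $\gamma|\phi_1|^2$ is a positive integer independent of the mode: it is the
product of the contributions of $\epsilon_0$ to $A_{0,N-1}$ and $A_{N-1,0}$. We
record three properties.
\begin{enumerate}
\item[(a)] The coefficients of $t^s$ and $t^{-s}$ vanish simultaneously. For the
principal mode they are non-zero, and the constant term is not 2.
\item[(b)] If $g_{s,\chi}$ is non-constant with constant term 2, then
$g_{s,\chi}-2=ct^s+c\iv t^{-s}$ for some constant $c$.
\item[(c)] If $g_{D,\chi}-2=\pm(g_{D,\z}-2)$, then $\chi=\z$.
\end{enumerate}

For the principal mode $\phi_0,\phi_1>0$ and
$\gamma(\phi_0+\phi_1)^2=g(A)>4$. So the constant term exceeds 2, which gives
(a). In (b), integrality forces $\gamma|\phi_0|^2=\gamma|\phi_1|^2=1$.

In (c), comparing the coefficients of $t^D$ shows that $|\phi_0|$ is the same for
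both modes. So the constant terms agree, and the sign is $+$. Hence $|\phi|$ has
the same value for both modes at $t=1$. Expand $\phi$ as a sum over the paths in
$\Gamma/\s$ from $0$ to $N-1$ without repeated vertices. For the principal mode
all terms are positive. For $(D,\chi)$, each term is multiplied by zero, or by
the product of $(\chi/\z)^{[i']-[i]}$ over its edges. Equality in the triangle
inequality shows that all orbits are active, and that all these products are
equal. So there are constants $c_h$ such that the function
$c_h(\chi/\z)^{[i]}$, $i\in I_h$, is non-zero and constant along the edges of
$\Gamma$. As $\Gamma$ is connected, $\chi=\z$.

The coefficients $\phi_0,\phi_1$ depend only on $\chi$ and on $s\bmod nD$. Hence
(a), (b) and (c) remain true in characteristic $p$ for all large $p$. We fix
such a $p$, and define algebraic functions $\la_{s,\chi}$ of $t$ by
\begin{equation*}
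\la_{s,\chi}+\la_{s,\chi}\iv=g_{s,\chi}-2\qquad(s<pD).
\end{equation*}
Let $\CK$ be the field which they generate over $\overline\BF_p(t)$, and put
$\la_0=\la_{D,\z}$.

\begin{lem}
In $\CK^\times\otimes\BQ$, the element $\la_0$ is not in the span of the other
$\la_{s,\chi}$.
\end{lem}

\begin{proof}
Constants are torsion, so we discard them. The Galois group of $\CK$ over
$\overline\BF_p(t)$ sends each $\la_{s,\chi}$ to $\la_{s,\chi}^{\pm1}$. Thus
these elements are eigenvectors, and we need only consider those with the same
character as $\la_0$. They are units away from $t=0,\infty$. Choose one place
above $0$ and one above $\infty$. The other places above these points are their
conjugates. So the two valuations, normalized to extend those of
$\overline\BF_p(t)$, embed the span of our elements in $\BQ^2$. By (a),
$\la_{s,\chi}$ maps to $(\pm s,\pm s)$. Hence, if the lemma is false, some other
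$\la=\la_{s,\chi}$ is proportional to $\la_0$.

Replacing these elements by their inverses if necessary, we may assume that both
have a pole at the first place. Then $\la^D/\la_0^s$ is constant. We have an
expansion $\la=ct^{-s}(1+c't^s+\cdots)$ in powers of $t^s$, where $c'=0$ exactly
when $g_{s,\chi}$ has constant term 2. By (a), the coefficient $c'$ for $\la_0$
is non-zero. So $\la$ is not a monomial, and its $c'$ is non-zero by (b).
Comparing the first correction terms of $\la^D$ and $\la_0^s$ gives $s=Ds_p$,
where $s_p$ is the $p$-part of $s$. Since $s<pD$, we have $s=D$, and
$\la=c''\la_0$ with $c''$ constant. Now
$(c''-1/c'')\la_0^{\pm1}$ are Laurent polynomials, whereas $\la_0$ is not a
monomial. Hence $c''=\pm1$, contradicting (c).
\end{proof}

The next lemma is a function field version of the support problem (cf.\ [CS]).

\begin{lem}
For every sufficiently large prime $\ell$, there is a place of $\CK$ with
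$t\ne0,\infty$ at which the order of $\la_0$ is divisible by $\ell$, and the
orders of all other $\la_{s,\chi}$ are prime to $\ell$.
\end{lem}

\begin{proof}
The group $\CK^\times/\overline\BF_p^{\,\times}$ embeds in the group of divisors.
In it, choose a basis $\eta_1,\dots,\eta_h$ of the saturation of the subgroup
generated by the other $\la_{s,\chi}$. By Lemma 5.4, we can add $\eta_0$ to
obtain a basis of the saturation of the subgroup generated by all of them. Each
$\la_{s,\chi}$ is a root of unity times a monomial in the $\eta_l$, and $\eta_0$
occurs exactly in $\la_0$. Take $\ell\ne p$ prime to its exponent there, and to
the orders of these roots of unity.

Choose a finite field of definition $\BF$ containing the $\ell$-th roots of
unity. Let $\ell^e$ be the $\ell$-part of $|\BF^\times|$, and $c$ a generator of
$\BF^\times$. By Kummer theory, the covering
\begin{equation*}
\eta_0=c\,\xi_0^{\ell^e},\qquad\eta_l=\xi_l^{\ell^e}\quad(1\le l\le h)
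\end{equation*}
is geometrically irreducible. By Weil's bound, it has a point outside any given
finite set, over some extension of $\BF$ of degree prime to $\ell$. The
multiplicative group of that extension has the same $\ell$-part. So at this
point the order of $\eta_0$ is divisible by $\ell$, and the orders of the other
$\eta_l$ are not.
\end{proof}

\para{5.6.}
Choose an odd $\ell>p$ prime to $|SL_2(\BZ/A_{jj'})|$, and specialize $t$ as in
Lemma 5.5. Let $K=(k-1)H+N$. We take $k$ prime to $\ell$, and divisible by the
product of $p^2$, $|SL_2(\BZ/A_{jj'})|$ and the orders of the non-principal
$\la_{s,\chi}$. It can be arbitrarily large.

The number $U_k$ is an off-diagonal entry of
$\left(\begin{smallmatrix}g-2&-1\\1&0\end{smallmatrix}\right)^k$. So (3.6.1) shows
that $A_{jj'}$ divides $\mu_K$, and that $\mu_K(c^{s,\chi})\equiv0\pmod{p^2}$ for
every non-principal mode with $s<pD$. For the principal mode,
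$\la_0^{2k}\ne1$. Hence $U_k$ and $g$ are units, and so is $\mu_K(c^{D,\z})$.

Put $e=D/d_i$ for $i\in I_0$, and $e'=D/d_i$ for $i\in I_j$. Suppose that
$m=em'$ with $m'\le p$. In (5.1.1) the terms with $s\ge pD$ then vanish. The
other non-principal terms are divisible by $p$, because $s<p^2$. Their
exponential is 1 modulo $p$. Thus, for some $\kappa\in\Bk^\times$,
\begin{equation*}
\tag{5.6.1}
C_i(u)=\prod_{i'\in I_0}\exp\bigl(\kappa\z^{[i]}Y_{i'}u^{-e'}\bigr),
\end{equation*}
where each exponential is truncated by $Y_{i'}^{m'}=0$.

We now fix $m$ and $r$. Put $n_0=|I_0|$ and $n_1=|I_j|$. Let $r'$ be the largest
integer with $r'\equiv1\pmod{A_{jj'}}$ and $n_1r'\le p-1$. Put
$\rho=p-1-n_1r'$. Let $m'$ be the smallest integer such that
\begin{equation*}
\delta':=n_0(m'-1)-n_1r'\ge3\rho+2.
\end{equation*}
Both $\rho$ and $\delta'$ are bounded independently of $p$, and $n_0,n_1\ge2$.
So for large $p$ we have $\rho+2\le m'\le p$ and $r'+\delta'<p$. Take $m=em'$ and
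$r=e'(r'-1)+1$. Theorem 4.2 applies when $k$ is large.

\para{5.7.}
Let $B_0=\Bk[Y_i]/(Y_i^{m'})\subset B$ and $Y=\sum Y_i$. Note that $Y^p=0$. The
algebra $B[z]$ is free over $B_0[Z]$, with a basis consisting of the monomials
whose exponents are $<e$ in each $y_i$ and $<e'$ in each $z_i$. By (5.6.1), the
form (4.1.1) only sees the coefficient of the largest of these monomials. On that
coefficient it is given, up to a non-zero scalar, by
\begin{equation*}
\tag{5.7.1}
FZ^{\mathbf s}\mapsto\gamma_{\mathbf s}\tp\bigl(FY^{n_1r'+|\mathbf s|}\bigr),
\qquad\gamma_{\mathbf s}=\prod_{i\in I_j}\frac{\kappa^{s_i+r'}}{(s_i+r')!}.
\end{equation*}
Here $\tp$ is the top coefficient in $B_0$, and $|\mathbf s|\le\delta'$. For
$|\mathbf s|>\delta'$ the form vanishes for degree reasons, and we put
$\gamma_{\mathbf s}=0$. Let $\CA_0$ be the quotient of $B_0[Z]$ by the radical of
the associated bilinear form. Then $\CA$ is free over $\CA_0$ on the same
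monomials, which are permuted by $\s$. So $\ch_\s\CA$ is $\Psi_{\CA_0}(T)$ times
an integer polynomial in $q$ with constant term 1. Hence
\begin{equation*}
\tag{5.7.2}
\Psi_{\CA_0}(\z q^{2D})\in\CO[q].
\end{equation*}

For a graded module $V$ over $V_0=\Bk[Y]/(Y^p)$, let $\CF(V)$ be the quotient of
$V\otimes\Bk[Z]$ by the kernel of the map
\begin{equation*}
v\otimes Z^{\mathbf s}\mapsto
\bigl(\gamma_{\mathbf s+\mathbf s'}Y^{n_1r'+|\mathbf s+\mathbf s'|}v\bigr)
_{\mathbf s'}\in\prod_{\mathbf s'}V.
\end{equation*}
Then $\CF$ is an additive functor, and $\CF(B_0)=\CA_0$ by (5.7.1). Since
$n_1r'+\rho=p-1$, the space $\CF(V_0)$ vanishes in degrees $>\rho$. In degree
$\rho$ it is the line spanned by $Y^\rho$, which is fixed by $\s_0$. So
$\Psi_{\CF(V_0)}$ is monic of degree $\rho$.

We next decompose $B_0$ over $V_0$. As $m'\le p$, we may regard $B_0$ as a tensor
power of the simple tilting $SL_2$-module of dimension $m'$, with $Y$ as the
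lowering operator. Tensor products of tilting modules are tilting, and the
indecomposable ones of highest weight $\ge p-1$ are projective over the first
Frobenius kernel [J, II.E]. In particular, the latter are free over $V_0$. The
other summands have weights $\le p-2$, so they lie in degrees at least
\begin{equation*}
\frac{n_0(m'-1)-(p-2)}2=\frac{\delta'-\rho+1}2>\rho+1.
\end{equation*}
Applying this to each eigenspace of $\s_0$, we obtain an equivariant graded
decomposition $B_0=(V_0\otimes U)\oplus B'$, with $B'$ in degrees $>\rho+1$.

Modulo $T^{\rho+2}$, we have $\Psi_{B_0}\equiv(1-T^{n_0})\iv$ and
$\Psi_{V_0}\equiv(1-T)\iv$. Hence $\Psi_U\equiv(1-T)/(1-T^{n_0})$, and applying
$\CF$ gives
\begin{equation*}
(1-T^{n_0})\Psi_{\CA_0}(T)\equiv(1-T)\Psi_{\CF(V_0)}(T)\pmod{T^{\rho+2}}.
\end{equation*}
The coefficient of $T^{\rho+1}$ on the right is $-1$. Put $T=\z q^{2D}$. Since
$n\mid n_0$, the left side lies in $\CO[q]$ by (5.7.2). Therefore
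$\z^{\rho+1}\in\CO$. Finally $\rho+1\equiv p\pmod n$, because $n\mid n_1$, so
$\z^{\rho+1}$ is a primitive $n$-th root of unity. This proves Proposition 3.2,
and completes the proof of Theorem 1.5.

\end{document}
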